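# Witten's formula for twisted moduli spaces: volumes and an odd change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all intersection pairings of Atiyah–Bott classes on moduli spaces of parabolic bundles, with generic weights, whose structure group is twisted by a ramified Galois cover of the curve. This extends Witten's formula to twisted group schemes, such as the unitary groups of double covers. The proof reduces the pairings to the symplectic volume through an automorphism of the Dolbeault algebra of the moduli space.

## 1. Introduction

### 1.1. Witten's formula

Witten's formula [W2] expresses the intersection pairings on a moduli space of flat connections as a series over the irreducible representations of the structure group. It is a theorem when this group is constant along the curve [JK, M]. Our subject is the twisted case, in which the group has monodromy by outer automorphisms.

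Let $K$ be a compact, simple, simply connected Lie group with maximal torus $T$ and Weyl group $W$, and let $\mathfrak g\supset\mathfrak t$ be the complexified Lie algebras. We identify $\mathfrak t$ with its dual using the basic invariant form $(\,,)$, and give $K$ the Riemannian metric $-(\,,)/4\pi^2$. Let $\Gamma$ be a group of diagram automorphisms, and put $\widehat K=K\rtimes\Gamma$.

Let $C$ be a compact Riemann surface of genus $g$ with marked points $p_1,\dots,p_n$, where $n\ge1$ and $2g-2+n>0$. Fix a connected $\Gamma$-cover $C'\to C$, unramified outside the marked points, with local monodromies $\sigma_1,\dots,\sigma_n\in\Gamma$. Some or all of the $\sigma_j$ may be trivial. Write $\mathfrak t_j,T_j,W_j$ for the fixed points of $\sigma_j$ in $\mathfrak t,T,W$, and set $\varepsilon_j(w)=\det(w|\mathfrak t_j)$ for $w\in W_j$.

Given rational weights $\lambda_j\in\mathfrak t_j$, put
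$$t_j=\exp(2\pi i\lambda_j)\,\sigma_j,\qquad A_j(\nu)=\sum_{w\in W_j}\varepsilon_j(w)\,e^{2\pi i(w\nu,\lambda_j)} .$$
Let $M=M(\lambda)$ be the moduli space of flat $\widehat K$-bundles on $C\setminus\{p_1,\dots,p_n\}$ which lift the cover $C'$, and whose holonomy around $p_j$ is $K$-conjugate to $t_j$. We call $\lambda$ *generic* if all these bundles have finite automorphism groups and $A_j(\rho)\neq0$ for all $j$, where $\rho$ is half the sum of the positive roots. Then $M$ is a compact Kähler orbifold. Integrals over $M$ are taken in the sense of stacks.

There are three kinds of Atiyah–Bott classes on $M$ (cf. §2.3). To form their generating function, fix a finite-dimensional local supercommutative $\mathbb C$-algebra $\Lambda$ with maximal ideal $\mathfrak m$.

- The point $p_j$ gives a class $u_j\in H^2(M)\otimes\mathfrak t_j$.
- A polynomial $Q(x)=\frac12(x,x)+Q_1(x)$, with $Q_1\in\mathbb C[\mathfrak g]^{\widehat K}\otimes\mathfrak m_{\rm even}$, gives a class $f_Q$. For $Q_1=0$ this is the symplectic class $\omega$.
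- An element $B\in(\mathbb C[\mathfrak g]^K\otimes H^1(C'))^\Gamma\otimes\mathfrak m_{\rm odd}$ gives a combination $b_B$ of odd classes.

**Notation:** We write $\nabla$ for the gradient on $\mathfrak g$ and $H(x)\in\operatorname{End}(\mathfrak g)\otimes\Lambda$ for the Hessian of $Q$. The symbol $\int_C$ denotes the integral over a cover of $C$ divided by its degree. Set
$$G(x)=\frac12\int_C\big(\nabla B(x),H(x)^{-1}\nabla B(x)\big),\qquad 
N=\operatorname{vol}(T)^{2g-2+n}\prod_{j=1}^n\frac{|A_j(\rho)|}{A_j(\rho)}\cdot\frac{\det(1-\sigma_j|\mathfrak t/\mathfrak t_j)^{1/2}}{\operatorname{vol}(T_j)} .$$
Each $A_j(\rho)$ is real or purely imaginary, so $N$ is locally constant in $\lambda$. Finally, $\sum'_\nu$ stands for $\lim_{s\to0^+}\sum_\nu e^{-s(\nu,\nu)}$, where $\nu$ runs over the strictly dominant weights **fixed by $\Gamma$**.

**Theorem 1.1.** *Let $\lambda$ be generic, and let $\varphi$ be a polynomial on $\mathfrak t_1\times\dots\times\mathfrak t_n$. For each $\nu$, let $\xi\in\mathfrak t^\Gamma\otimes\Lambda_{\rm even}$ be the solution of $\nabla Q(\xi)=2\pi i\nu$. Then*
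$$\begin{aligned}\int_M e^{f_Q+b_B}\varphi(u_1,\dots,u_n)=N\,{\sum_\nu}'\;&\frac{\det(H(\xi)|\mathfrak t)^{g-1}\prod_j\det(H(\xi)|\mathfrak t/\mathfrak t_j)^{1/2}}{\prod_{\alpha>0}(-i\alpha(\xi))^{2g-2+n}}\;e^{G(\xi)}\\ &\times\sum_{w\in\prod_jW_j}\varphi(w_1\xi,\dots,w_n\xi)\prod_j\varepsilon_j(w_j)\,e^{2\pi i(w_j\nu,\lambda_j)},\end{aligned}\tag{1}$$
*where the square roots are those congruent to $1$ modulo $\mathfrak m$.*

Every intersection number of Atiyah–Bott classes is a coefficient of (1) for a suitable $\Lambda$. For trivial $\Gamma$, (1) is Witten's formula.

### 1.2. An example

Take $K=SU(3)$ and a double cover branched at all $n$ points. Then $\dim M=8(g-1)+7n/2$, and the weights are the numbers $x_j=(\rho,\lambda_j)\in(0,\frac12)$. The sum runs over $\nu=k\rho$, $k\geq 1$.

The cubic invariant changes sign under $\Gamma$, so it pairs with the cohomology $H^1(C')^-$ of the Prym variety. For $B=\frac13\operatorname{tr}(x^3)\otimes\beta$ with $\beta\in H^1(C')^-\otimes\mathfrak m_{\rm odd}$, formula (1) reads
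$$\int_M e^{\omega+b_B}=3^{\,g-1+n/2}\;{\sum_{k\ge1}}'\ \frac{\prod_j2\sin(2\pi kx_j)}{(16\pi^3k^3)^{2g-2+n}}\,\exp\Big(\frac{16\pi^4k^4}{3}\int_C\beta^2\Big).$$

### 1.3. The strategy of the proof

The curvature of the universal bundle splits as $a+c$, where $a$ contains the holomorphic differentials of $M$ and $c$ contains the holomorphic differential of the curve. In these terms,
$$\omega=-\int_C(a,c),\qquad f_Q=-\int_C(\nabla Q(a),c).$$
Thus the substitution $a\mapsto\nabla Q(a)$ carries $\omega$ to $f_Q$.

Since the Kodaira–Spencer map is an isomorphism, this substitution is induced, up to an exact form, by a nonlinear change of the odd variables $dz^k$ on $M$. Berezin's rule describes the effect of such a change on integrals, and Serre duality computes its Jacobian. What remains is a derivative of the symplectic volume with respect to the weights.

### 1.4. Contents of the paper

The moduli spaces and their classes are introduced in §2. In §3 we derive the volume formula in the normalization we need. The change of variables, which is the main step, occupies §4. In §5 we prove Theorem 1.1 and deduce a vanishing statement of Newstead type.

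### 1.5. Historical remarks

For constant groups, the volumes were found by Witten [W1]; see also [L, BL, AMW]. The general pairings were computed by Thaddeus [Th] in rank two, by Jeffrey and Kirwan [JK] for $SU(r)$, and by Meinrenken [M] for all simple groups. Teleman and Woodward [TW] obtained them from an index formula.

The study of torsors under twisted parahoric group schemes was proposed by Pappas and Rapoport [PR]. Our spaces are the flat-connection models of their moduli spaces; compare [BS] for the untwisted correspondence and [Ze] for unitary groups. We will not need this dictionary. The twisted Verlinde formula is treated by Deshpande and Mukhopadhyay [DM] and by Hong and Kumar [HK]. The work closest to ours is that of Zerouali [Z], who computed the Duistermaat–Heckman measures of the twisted spaces of Boalch and Yamakawa [BY]. These results concern classes of degree two. To our knowledge, the pairings involving $b_B$ and the higher $f_Q$ were not known for ramified twists.

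The argument of §3 is Witten's, and we claim no novelty for it. A change of fermionic variables already appears in the path integral derivation of [W2]. Here it is carried out on the finite-dimensional space $M$, treating the Atiyah class as an even Lie algebra valued form, as in Kapranov [K]. Infinitesimally, our substitutions resemble the Virasoro operators of Bojko, Lim and Moreira [BLM].

## 2. Twisted flat bundles

### 2.1. Definitions

Choose generators of the fundamental group of the punctured curve with $\prod_i[\alpha_i,\beta_i]\prod_j\gamma_j=1$, where $\gamma_j$ goes counterclockwise around $p_j$. Holonomy means parallel transport. Let $\bar\alpha_i,\bar\beta_i,\sigma_j$ be the images of the generators in $\Gamma$; they generate $\Gamma$. Define
$$\Phi:K^{2g+n}\to K,\qquad \Phi(x,y,k)=\prod_i[x_i\bar\alpha_i,\,y_i\bar\beta_i]\prod_jk_jt_jk_j^{-1}.$$

We will use Jantzen's character formula [J] in the following form. Let $\nu$ be a strictly dominant weight fixed by $\Gamma$. Extend the irreducible representation of highest weight $\nu-\rho$ to $\widehat K$ by letting $\Gamma$ fix a highest weight vector, and call its character $\chi_\nu$. Then
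$$\chi_\nu(t_j)=\frac{A_j(\nu)}{A_j(\rho)},\qquad A_j(\rho)=e^{2\pi i(\rho,\lambda_j)}\det(1-\operatorname{Ad}t_j|\mathfrak n^-),\tag{2}$$
where $\mathfrak n^-$ is the sum of the negative root spaces. In particular,
$$D_j:=\det(1-\operatorname{Ad}t_j|\mathfrak g/\mathfrak t_j)=|A_j(\rho)|^2\det(1-\sigma_j|\mathfrak t/\mathfrak t_j).\tag{3}$$

The fixed subgroup of an automorphism of $K$ is connected. Hence, for generic $\lambda$, the centralizer of $t_j$ in $K$ is the torus $T_j$, and
$$M=\big[\Phi^{-1}(1)\big/\big(K\times\textstyle\prod_jT_j\big)\big].$$

Along $\Phi^{-1}(1)$, the orthogonal complement of the image of $d\Phi$ is the Lie algebra of the stabilizer. So $1$ is a regular value for generic $\lambda$. This Lie algebra always lies in $\operatorname{Ad}(k_1)\mathfrak t_1$ when $A_1(\rho)\ne0$, so $\Phi$ becomes a submersion if $\lambda$ is also allowed to vary. By Sard's theorem and compactness, the generic real weights form a dense open set.

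### 2.2. The complex structure

Let $m$ be a large common multiple of the orders of the $t_j$. Imposing the relations $\gamma_j^m=1$ gives a cocompact Fuchsian group. Choose a torsion-free normal subgroup of finite index which maps trivially to $\Gamma$. It defines a Galois cover $q:\widetilde C\to C$, with group $\Pi$, which factors through $C'$.

A point of $M$ is then a flat $K$-bundle on the closed surface $\widetilde C$, with an action of $\Pi$ which is twisted by $\Pi\to\Gamma$. The loop $\gamma_j$ selects a point $\tilde p_j$ over $p_j$, whose stabilizer acts on the fiber of the adjoint bundle through the powers of $\operatorname{Ad}t_j$.

We apply the Kähler reduction of [AB] and the construction of the universal connection [DK, §5.2] to $\Pi$-invariant connections and gauge transformations. This gives the following standard description.

- $M$ is a compact Kähler orbifold. Its tangent vectors are the $\Pi$-invariant harmonic $1$-forms with values in the adjoint bundle, and its complex structure is the Hodge star.
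- There is a universal $K$-bundle on $M\times\widetilde C$, with a $\Pi$-invariant connection restricting to the given flat connection on each copy of $\widetilde C$.
- The curvature $F$ has type $(1,1)$. Its mixed component sends a tangent vector of $M$ to the harmonic form representing it.

The complexified adjoint bundle, denoted $\mathrm{ad}$, is therefore holomorphic on $M\times\widetilde C$.

### 2.3. The Atiyah–Bott classes

Put $\mathbf F=\frac{i}{2\pi}F$, and define
$$f_Q=-\int_CQ(\mathbf F),\qquad b_B=-\int_CB(\mathbf F),\qquad u_j=\mathbf F|_{M\times\tilde p_j}.$$
Classes in $H^1(C')$ are represented by harmonic forms and pulled back to $\widetilde C$. All products obey the sign rule; in particular, $B$ is even. Over $M\times\tilde p_j$ the structure group reduces to $T_j$, so $u_j$ takes values in $\mathfrak t_j$.

These classes give all Künneth components of the characteristic classes of the universal bundle. For $Q_1=0$ we obtain the Atiyah–Bott symplectic form $\omega$ associated with our metric on $K$.

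### 2.4. Varying the weights

**Lemma 2.1.** *For rational $\lambda'$ close to a generic $\lambda$, there is a diffeomorphism $M(\lambda')\simeq M(\lambda)$ under which the symplectic class of $M(\lambda')$ becomes $\omega+\sum_j(\lambda_j'-\lambda_j,u_j)$.*

*Proof.* Let $C^\circ$ be the complement of small discs around the $p_j$. Ehresmann's theorem identifies the spaces $\Phi^{-1}(1)$ equivariantly. By homotopy invariance, this identifies the universal bundles on $M\times C^\circ$, together with their reductions to $T_j\times\langle\sigma_j\rangle$ along the boundary.

We may compute $\omega$ using any invariant connection. Choose one which, near $\tilde p_j$, is pulled back from a connection $\vartheta_j$ on $M\times\tilde p_j$. Then the discs contribute nothing, and along the $j$th boundary circle the connection is $\vartheta_j-i\lambda_j\,d\theta$.

Do the same for $\lambda'$. The transgression form for $\frac12(\mathbf F,\mathbf F)$ restricts on this circle to $(\lambda'_j-\lambda_j,u_j)\,d\theta/2\pi$. The boundary circles are oriented clockwise around the $p_j$, so Stokes' theorem gives the result. ∎

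## 3. The volume formula

### 3.1. Reidemeister torsion

Let $\delta$ be the push-forward under $\Phi$ of the Haar probability measure, viewed as a distribution on $K$ relative to its Haar probability measure. For generic $\lambda$ it is a smooth function near $1$.

**Lemma 3.1** (cf. [W1, §4], [Z]).
$$\int_Me^\omega=\operatorname{vol}(K)^{2g-2+n}\prod_j\frac{D_j^{1/2}}{\operatorname{vol}(T_j)}\cdot\delta(1).$$

*Proof.* At a point of $M$, let $\mathcal V$ be the direct image on $C$ of the real adjoint local system. Then $H^1(C,\mathcal V)$ is the tangent space of $M$, and $H^0=H^2=0$.

Take a cell decomposition having the $p_j$ among its vertices. Since the holonomy is orthogonal, the cochain groups of $\mathcal V$ are Euclidean. They define a torsion density $\tau$ on $H^1$, which is independent of the decomposition.

Consider the decomposition with one further vertex, $2g+n$ edges and one face. Its cochain complex consists of the infinitesimal action of $K\times\prod T_j$ on $K^{2g+n}$, followed by $d\Phi$. The coarea formula gives
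$$\int_M\tau=\operatorname{vol}(K)^{2g-2+n}\prod_j\operatorname{vol}(T_j)^{-1}\cdot\delta(1).$$

For a triangulation, the transposed complex is the cochain complex of the dual decomposition of $C^\circ$, with the coinvariants of each $t_j$ added in degree two. Let $\tau'$ be its torsion density. Poincaré duality says that $\tau\tau'$ is the square of the Liouville density.

The first complex is obtained, up to subdivision, from the complex of $(C^\circ,\partial C^\circ)$ by adding the invariants of each $t_j$ in degree zero. So the two complexes differ by those of the boundary circles with invariants and coinvariants removed. These are acyclic, lie in degrees $0$ and $1$, and have differential $1-\operatorname{Ad}t_j$. Hence $\tau'=\tau\prod_jD_j$, and the Liouville density is $\tau\prod_jD_j^{1/2}$. ∎

### 3.2. The character expansion

**Proposition 3.2.** *For generic $\lambda$ and every polynomial $\psi$ on $\prod_j\mathfrak t_j$,*
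$$\int_Me^\omega\psi(u)=N\,{\sum_\nu}'\sum_{w\in\prod_j W_j}\frac{\psi(2\pi iw_1\nu,\dots,2\pi iw_n\nu)}{\prod_{\alpha>0}(2\pi(\alpha,\nu))^{2g-2+n}}\prod_j\varepsilon_j(w_j)\,e^{2\pi i(w_j\nu,\lambda_j)}.\tag{4}$$

*Proof.* Let $V_\nu$ be the irreducible representation of $K$ of highest weight $\nu-\rho$, and let $d_\nu$ be its dimension. We compute the average of $\Phi$ on $V_\nu$, working in the representation $\bigoplus_{\nu'\in\Gamma\nu}V_{\nu'}$ of $\widehat K$. The average of each of the $g+n$ factors of $\Phi$ commutes with $K$, so it acts on $V_\nu$ by a scalar.

Suppose that all these scalars are nonzero. The factor $k_jt_jk_j^{-1}$ maps $V_\nu$ to $V_{\sigma_j\nu}$, so $\sigma_j\nu=\nu$. Now consider a factor $xyx^{-1}y^{-1}$ with $x\in K\bar\alpha$ and $y\in K\bar\beta$. For the same reason, $[\bar\alpha,\bar\beta]\nu=\nu$.

- The average of $yx^{-1}y^{-1}$ over $y$ commutes with $K$. This forces $\bar\beta\bar\alpha^{-1}\bar\beta^{-1}\nu=\nu$, and hence $\bar\alpha\nu=\nu$.
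- The average of $xyx^{-1}$ over $x$ commutes with $K$ and maps $V_{\bar\beta^{-1}\nu}$ to $V_\nu$. This forces $\bar\beta\nu=\nu$.

Thus only the weights fixed by $\Gamma$ contribute. For these, Schur orthogonality shows that the scalars are $\chi_\nu(t_j)/d_\nu$ and $d_\nu^{-2}$. Pairing $\delta$ with the heat kernel of $K$, we obtain
$$\delta(1)={\sum_\nu}'\,d_\nu^{\,2-2g-n}\prod_j\chi_\nu(t_j).$$
Now use Lemma 3.1, (2), (3), and the classical identity $\operatorname{vol}(K)/d_\nu=\operatorname{vol}(T)/\prod_{\alpha>0}2\pi(\alpha,\nu)$. This proves (4) for $\psi=1$.

The distribution $\delta$ depends smoothly on $\lambda$, and it is a smooth function of both variables near $(1,\lambda)$. Therefore the limit in $\sum'$ commutes with derivatives in $\lambda$. Applying $\psi(\partial/\partial\lambda)$ and using Lemma 2.1 gives the general case. ∎

## 4. An odd change of variables

In this section all forms have coefficients in $\Lambda$, the differential is $\bar\partial$, and $\equiv$ denotes equality modulo $\bar\partial$-exact forms. We write $z^k$ for holomorphic coordinates in an orbifold chart of $M$, and $\zeta$ for a holomorphic coordinate on $\widetilde C$.

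### 4.1. The Kodaira–Spencer map

Write $\mathbf F=a+c$, where $a$ is linear in the $dz^k$ and $c$ is divisible by $d\zeta$. Both are even $\mathrm{ad}$-valued forms, and both are $\bar\partial$-closed by the Bianchi identity. Since $d\zeta^2=0$, an invariant polynomial $R$ satisfies $R(\mathbf F)=R(a)+(\nabla R(a),c)$.

Decompose $B=B'+B''$ into its holomorphic and antiholomorphic parts along the curve, and put
$$\widehat Q=Q+B''.$$
This is an invariant polynomial with even, $\bar\partial$-closed coefficients; denote its Hessian by $\widehat H$. As $\int_C$ kills forms not containing $d\zeta$, we have
$$\omega=-\int_C(a,c),\qquad f_Q+b_B=-\int_C\big[(\nabla\widehat Q(a),c)+B'(a)\big].\tag{5}$$

Let $\mathcal A$ be the sheaf of all smooth forms on $M$, and let $T_M$ be the holomorphic tangent bundle. Let $\pi_*$ denote the $\Pi$-invariant direct image from $M\times\widetilde C$ to $M$. Let $\mathcal B$ be $\pi_*$ of the sheaf of $\mathrm{ad}$-valued forms not containing $d\zeta$. It is a differential $\mathcal A$-module representing $\bigoplus_p\Omega^p_M\otimes R\pi_*\mathrm{ad}\otimes\Lambda$.

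For $Y=\sum y^k\partial_k\in\mathcal A(T_M)$, write $\iota_Y=\sum y^k\iota_{\partial_k}$.

**Lemma 4.1.** *The map $\kappa:\mathcal A(T_M)\to\mathcal B$, $Y\mapsto\iota_Ya$, is a quasi-isomorphism of $\mathcal A$-modules, of odd degree.*

*Proof.* It is compatible with the differentials because $\bar\partial a=0$. Holomorphic sections of a flat unitary bundle on $\widetilde C$ are flat, so $\mathrm{ad}$ has no nonzero invariant sections on any fiber. Hence $R\pi_*\mathrm{ad}$ is a vector bundle placed in degree one.

Up to a nonzero constant, the induced map $T_M\to R^1\pi_*\mathrm{ad}$ sends a tangent vector to the class of the harmonic $(0,1)$-form representing it. This is an isomorphism by §2.2. ∎

### 4.2. The substitution

The form $\nabla\widehat Q(a)-a$ is an even, closed section of $\mathcal B$ with coefficients in $\mathfrak m$. The sheaves in Lemma 4.1 are fine. We can therefore find a global, odd, closed $X=\sum x^k\partial_k\in\mathcal A(T_M)$ and a section $\eta$ of $\mathcal B$, both with coefficients in $\mathfrak m$, such that
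$$a+\iota_Xa=\nabla\widehat Q(a)+\bar\partial\eta.\tag{6}$$

Let $S$ be the algebra homomorphism which fixes $\Lambda$, functions, $d\bar z^k$, $d\zeta$ and $d\bar\zeta$, and sends
$$dz^k\mapsto dz^k+x^k.$$
It is independent of the coordinates, and it is invertible because $\mathfrak m$ is nilpotent. It acts on forms on $M$ and on $M\times\widetilde C$, with values in any holomorphic bundle. It commutes with $\bar\partial$, with $\int_C$, and with restriction to $M\times\tilde p_j$.

**Lemma 4.2.** *Let $\Psi$ be a $K$-invariant polynomial on $\mathfrak g\times\mathfrak g$ whose coefficients are $\bar\partial$-closed forms on $\widetilde C$. Then*
$$S\,\Psi(a,c)\equiv\Psi(\nabla\widehat Q(a),c).$$
*Moreover, $Su_j\equiv\nabla Q(u_j)$.*

*Proof.* We have $Sc=c$, and $Sa=a+\iota_Xa$ since $a$ is linear in the $dz^k$. The forms $a_s=\nabla\widehat Q(a)+s\,\bar\partial\eta$ are closed and even. So the derivative of $\Psi(a_s,c)$ in $s$ is exact: a primitive is, up to sign, the derivative of $\Psi$ in its first argument in the direction $\eta$. By (6), this proves the first statement.

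Now restrict (6) to $M\times\tilde p_j$. Here $B''$ vanishes and $a$ becomes $u_j$. By invariance, $\eta$ takes values in the trivial subbundle $\mathfrak t_j$. This proves the second statement. ∎

Let $E$ be the Jacobian of the substitution, that is, the even $\mathcal A$-linear endomorphism of $\mathcal A(T_M)$ given by
$$E(Y)=Y+\sum_k(\iota_Yx^k)\,\partial_k.$$
It commutes with $\bar\partial$.

Taking the coefficient of $\prod_kdz^k$ is a Berezin integral. The change of variables formula for odd variables [Be] says that, at each point of $M$, the forms $y$ and $S(y)\det(E)^{-1}$ have the same such coefficient. Replacing $y$ by $y\cdot S^{-1}(\det E)$, we get
$$\int_MS(y)=\int_My\cdot S^{-1}(\det E).\tag{7}$$

### 4.3. The Jacobian

For $v=(v_1,\dots,v_n)\in\prod_j\mathfrak t_j$, set
$$J(v)=\det(H(v_1)|\mathfrak g)^{g-1}\prod_j\det(H(v_j)|\mathfrak g/\mathfrak t_j)^{1/2}.$$
Since $H$ is the identity modulo $\mathfrak m$, this is a polynomial in $v$.

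**Proposition 4.3.** $\det E\equiv J(u)$.

*Proof.* Apply $\iota_Y$ to (6). The left side becomes $\iota_{E(Y)}a$, and so
$$\kappa(E(Y))=\widehat H(a)\,\kappa(Y)+\iota_Y\bar\partial\eta.$$
Since $[\bar\partial,\iota_Y]=\iota_{\bar\partial Y}$, the last term is null-homotopic through the $\mathcal A$-linear map $Y\mapsto\pm\iota_Y\eta$. Thus $\kappa$ identifies $\log E$ with multiplication by
$$e=\log\widehat H(a).$$
Both logarithms are finite sums. Note that $e$ is a closed form with values in the *symmetric* endomorphisms of $\mathrm{ad}$.

For a $\Pi$-equivariant coherent sheaf $\mathcal N$ on $\widetilde C$, consider the perfect complex $\mathcal F=R\pi_*(\mathrm{ad}\otimes\mathcal N)$. The class of $e$ induces an even element of $\bigoplus_{p,r}\operatorname{Ext}^r(\mathcal F,\mathcal F\otimes\Omega_M^p)\otimes\Lambda$. Let
$$\operatorname{t}(\mathcal N)\in\bigoplus_{p,r}H^r(M,\Omega^p_M)\otimes\Lambda$$
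be its supertrace. We need three properties.

1. We have $\operatorname{t}(\mathcal O)=-\log\det E$, because $R\pi_*\mathrm{ad}=T_M[-1]$.
2. The function $\operatorname{t}$ is additive in short exact sequences. Indeed, $e$ acts on the factor $\mathrm{ad}$, so a subsheaf of $\mathcal N$ makes it a morphism of filtered perfect complexes. Traces of such morphisms are additive [I, Ch. V].
3. We have $\operatorname{t}(\Omega^1_{\widetilde C})=-\operatorname{t}(\mathcal O)$. Indeed, Serre duality identifies $R\pi_*(\mathrm{ad}\otimes\Omega^1_{\widetilde C})$ with $T_M^*$, placed in degree zero. Since $e$ is symmetric, its actions on $T_M$ and $T_M^*$ are transposes of each other.

Now $\Omega^1_{\widetilde C}$ is $q^*\Omega^1_C$ twisted by the ramification divisor. Represent $\Omega^1_C$ by a divisor avoiding the $p_j$. A point of this divisor contributes to $\operatorname{t}(\Omega^1_{\widetilde C})-\operatorname{t}(\mathcal O)$ its multiplicity times the restriction of $\operatorname{tr}e$ to $M\times\tilde y$, where $\tilde y$ lies over it. By the Künneth formula, this class does not depend on the point $\tilde y\in\widetilde C$. It therefore equals $\log\det(H(u_1)|\mathfrak g)$.

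At $\tilde p_j$, the quotient $\mathcal O((m-1)\tilde p_j)/\mathcal O$ contains each nontrivial character of the stabilizer exactly once. It contributes the trace of $e$ on the complement of the invariants in $\mathrm{ad}|_{M\times\tilde p_j}$, which is $\log\det(H(u_j)|\mathfrak g/\mathfrak t_j)$. Altogether,
$$2\log\det E\equiv\operatorname{t}(\Omega^1_{\widetilde C})-\operatorname{t}(\mathcal O)=(2g-2)\log\det(H(u_1)|\mathfrak g)+\sum_j\log\det(H(u_j)|\mathfrak g/\mathfrak t_j).$$
Dividing by two and exponentiating completes the proof. ∎

## 5. The intersection pairings

### 5.1. Reduction to the volume

The maps $\nabla Q$ and $\nabla\widehat Q$ are the identity modulo $\mathfrak m$. They therefore have equivariant polynomial inverses, which we denote by $\Xi$ and $\widehat\Xi$. The product of two antiholomorphic forms on a curve vanishes, so
$$\widehat\Xi=\Xi-(H^{-1}\nabla B'')\circ\Xi.\tag{8}$$
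We write $\Xi(u)=(\Xi(u_1),\dots,\Xi(u_n))$.

**Theorem 5.1.** *For generic $\lambda$,*
$$\int_Me^{f_Q+b_B}\varphi(u)=\int_Me^\omega\,\varphi(\Xi(u))\,J(\Xi(u))\,e^{G(\Xi(u_1))}.$$

*Proof.* Consider the $\bar\partial$-closed form
$$y=\exp\Big(\omega-\int_CB'(\widehat\Xi(a))\Big)\,\varphi(\Xi(u)).$$
By (5) and Lemma 4.2, $S(y)\equiv e^{f_Q+b_B}\varphi(u)$. By Proposition 4.3 and Lemma 4.2, $S^{-1}(\det E)\equiv J(\Xi(u))$. Exact forms integrate to zero, so (7) gives
$$\int_Me^{f_Q+b_B}\varphi(u)=\int_My\cdot J(\Xi(u)).$$

It remains to simplify $y$. By (8),
$$-\int_CB'(\widehat\Xi(a))=-\int_CB'(\Xi(a))+\int_C(\nabla B',H^{-1}\nabla B'')(\Xi(a)).$$
The first term on the right is a sum of forms of type $(p,p-1)$ on $M$. Everything else in the integrand is a sum of forms of type $(p,p)$. Hence the first term does not contribute to the integral.

In the second term, the coefficients of the polynomial already have top degree along the curve. By the Künneth formula we may replace $a$ by its restriction $u_1$ to $M\times\tilde p_1$. Since $H$ is symmetric, the result is $G(\Xi(u_1))$. ∎

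### 5.2. Proof of Theorem 1.1

Apply Proposition 3.2 to the right side of Theorem 5.1. With $\xi=\Xi(2\pi i\nu)$, equivariance gives $\Xi(2\pi iw_j\nu)=w_j\xi$. The polynomials $J$ and $G$ are unchanged by the $w_j$.

Equivariance of $\nabla Q$ also shows that $H(\xi)$ acts on the root spaces of $\pm\alpha$ by the scalar
$$\frac{\alpha(\nabla Q(\xi))}{\alpha(\xi)}=\frac{2\pi(\alpha,\nu)}{-i\alpha(\xi)}.$$
Consequently,
$$\frac{J(\xi,\dots,\xi)}{\prod_{\alpha>0}(2\pi(\alpha,\nu))^{2g-2+n}}=\frac{\det(H(\xi)|\mathfrak t)^{g-1}\prod_j\det(H(\xi)|\mathfrak t/\mathfrak t_j)^{1/2}}{\prod_{\alpha>0}(-i\alpha(\xi))^{2g-2+n}},$$
and we arrive at (1). ∎

### 5.3. A vanishing statement

Let $r$ be the number of positive roots. The following is a twisted form of Newstead's vanishing conjecture, at the level of intersection numbers.

**Corollary 5.2.** *For generic $\lambda$, a homogeneous polynomial $\varphi(u)$ of degree greater than $(2g-2+n)r$ pairs to zero with every polynomial in the Atiyah–Bott classes.*

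*Proof.* Since $\Xi(0)=0$, the polynomial $\varphi(\Xi(u))$ has no terms of degree below $\deg\varphi$. By Theorem 5.1 and Lemma 2.1, it suffices to show that the volume is locally a polynomial in $\lambda$ of degree at most $(2g-2+n)r$.

Consider (4) with $\psi=1$. For $w\in W^\Gamma$, replacing $\nu$ by $w\nu$ multiplies the term indexed by $\nu$ by $\prod_j\det(w|\mathfrak t/\mathfrak t_j)$. The factors with $\sigma_j$ of order one or three equal $1$; in the latter case $w$ preserves a complex structure on the underlying real space. The $\sigma_j$ of order two are conjugate in $\Gamma$ and even in number. So the product is $1$.

Up to the factor $|W^\Gamma|$, we may therefore sum over all regular $\Gamma$-fixed weights. The volume becomes a linear combination of the series
$$\sum_{\nu}\frac{e^{2\pi i(\nu,v)}}{\prod_{\alpha>0}(\alpha,\nu)^{2g-2+n}},\qquad v=\sum_jw_j^{-1}\lambda_j .$$
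These are multiple Bernoulli series. Away from a locally finite union of hyperplanes, such a series is locally a polynomial in $v$, of degree at most the number of linear factors in the denominator [Sz, BV]. This number is $(2g-2+n)r$. ∎
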